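\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\hT}{\widehat{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the presentations of the mod $2$ cohomology of the Coxeter groups of Type $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Guerra's presentations of $\bigoplus_n H^*(B_n;\F)$ as a Hopf ring and of $\bigoplus_n H^*(D_n;\F)$ as an almost-Hopf ring. The generators are constructed as transfers of Euler classes. Type $B$ reduces to a calculation of primitive elements, and Type $D$ follows from the Gysin sequence. The proof uses no cochain model and no prior calculation of the homology or cohomology of symmetric groups.
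\end{abstract}

\section{Introduction}

The Coxeter group $B_n$ consists of the signed permutation matrices of size $n$, and $D_n$ is the subgroup of those with an even number of entries $-1$. Their mod $2$ cohomology rings are hard to present one at a time. Guerra \cite{G} found short presentations for all $n$ together, by supplementing the cup product with restriction and transfer along block inclusions. Our purpose is to prove his two theorems by simpler means.

We use the following terminology. An \emph{almost-Hopf ring} is an $\F$-vector space $R=\bigoplus_{n\ge0}R_n$ with a commutative algebra structure $\odot$ and a cocommutative coalgebra structure $\Delta$, both graded by the \emph{component} $n$. It has a second commutative and associative product $\cdot$, which preserves each $R_n$ and satisfies
\[
\Delta(x\cdot y)=\Delta x\cdot\Delta y,\qquad
x\cdot(y\odot z)=\sum (x'\cdot y)\odot(x''\cdot z),
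\]
where $\Delta x=\sum x'\otimes x''$. The second identity is called \emph{distributivity}. If $(R,\odot,\Delta)$ is a Hopf algebra, then $R$ is a \emph{Hopf ring}.

The presentations are Theorems \ref{thm:B} and \ref{thm:D} below. In \cite{G} the generators are Fox--Neuwirth cochains, and their coproducts are computed by a calculus of prunings of trees. Completeness rests on Swenson's theorem that the Quillen map of a finite reflection group is an isomorphism, and on his invariant rings for both families \cite{Sw}. Type $D$ also requires a weight filtration. The Type $B$ result was later subsumed in the work of Guerra, Salvatore and Sinha on extended powers \cite{GuSS}. That work, like the calculation for symmetric groups by Giusti, Salvatore and Sinha \cite{GiSS}, builds on the known homology. We need none of these results. Apart from standard properties of transfers, Euler classes and the Gysin sequence, we quote two classical theorems, due to Quillen and to Dickson.

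There are three simplifications. First, we define the generators by transferring Euler classes. Their restrictions to elementary abelian subgroups then become sums over invariant set partitions, which are easy to list. Second, in Type $B$ we compute only the primitives. This involves at most one subgroup in each component, and a formal argument gives the whole basis. The Gysin sequence then gives both a basis and a detection theorem in Type $D$, with no further invariant theory. Third, in Type $D$ we build the basis by multiplying one generator $\gamma^+$ by sums $\gamma^++\gamma^-$, instead of taking powers of $\gamma^+$. The resulting classes obey the divided power law exactly, so no filtration is needed.

Several ingredients are borrowed. Our generators are a group-theoretic form of the Thom classes of \cite{GiSS,G}, and are close to the divided powers of \cite{GuSS}. The role of Dickson invariants in this subject goes back to Madsen \cite{Ma} and M\`ui \cite{Mu}. The Gysin method, the elements $1^\pm$ and the halved coproduct come from Giusti and Sinha's work on alternating groups \cite{GS}. Guerra suggests in \cite{G} that this method could apply to $D_n$, and Guerra and Jana \cite{GJ} apply it, with Fox--Neuwirth cochains, to the alternating subgroup of $B_n$. The restriction formulas of Section \ref{sec:res} have counterparts in \cite{G}, and our check of relation (D7) follows the one given there. We include proofs of all of these.

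Section \ref{sec:str} sets up the structures, and Section \ref{sec:pres} defines the generators and states the theorems. Section \ref{sec:res} computes restrictions. Section \ref{sec:bases} gives the additive bases and detection in Type $D$. Section \ref{sec:proof} completes the proofs.

\section{(Almost) Hopf ring structures}\label{sec:str}

Cohomology has coefficients in $\F$. Let $A_B=\bigoplus_{n\ge0}H^*(B_n)$. Restriction and transfer along $B_a\times B_b\le B_{a+b}$ define $\Delta$ and $\odot$. The product $\cdot$ is the cup product, taken to be zero between different components, and $1_n$ is its unit in component $n$. The almost-Hopf ring axioms express functoriality and the projection formula. The double coset formula shows that $\Delta$ preserves $\odot$, because two block subgroups intersect, up to conjugation, in the groups $B_p\times B_q\times B_r\times B_s$. So $A_B$ is a connected bialgebra, hence a Hopf ring, as in Strickland and Turner's construction for symmetric groups \cite{ST}.

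Let $\chi\in H^1(B_n)$ count the entries $-1$ modulo $2$. The double cover it classifies is a classifying space of $D_n$ if $n\ge1$, and a pair of points if $n=0$. Accordingly we put
\[
A'_D=\F\{1^+,1^-\}\oplus\bigoplus_{n\ge1}H^*(D_n).
\]
The deck transformation gives an involution $\iota\colon x\mapsto\bar x$ that preserves cup products. It exchanges $1^+$ and $1^-$, and for $n\geq1$ it is conjugation by any element of $B_n\setminus D_n$. The inclusions $D_a\times D_b\le D_{a+b}$ make $A'_D$ an almost-Hopf ring as above. In component $0$, the classes $1^\pm$ are orthogonal cup idempotents, $1^+$ is the unit of $\odot$, and $1^-\odot x=\bar x$. The part of $\Delta x$ with left factor in component $0$ is $1^+\otimes x+1^-\otimes\bar x$. An element of $B_{a+b}\setminus D_{a+b}$ can be chosen in either block, so
\begin{equation}\label{eq:iota}
\Delta\bar x=(\iota\otimes\id)\Delta x=(\id\otimes\iota)\Delta x .
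\end{equation}

Let $\rho\colon A_B\to A'_D$ and $\tr\colon A'_D\to A_B$ be the restriction and transfer of the double covers. The map $\rho$ preserves $\cdot$ and $\Delta$, and $\iota\rho=\rho$, $\rho\tr=\id+\iota$, $\tr\rho=0$. Moreover,
\begin{equation}\label{eq:tr}
\begin{gathered}
\tr(x\odot x')=\tr x\odot\tr x',\qquad \tr(\rho y\cdot x)=y\cdot\tr x,\\
\rho(y\odot\tr x)=\rho y\odot x .
\end{gathered}
\end{equation}
These are transitivity of transfer, the projection formula, and the double coset formula for $D_{a+b}$ and $B_a\times D_b$. For $a,b\geq1$ the latter has one term, with intersection $D_a\times D_b$. For $a=0$ or $b=0$ the identity reduces to $\rho\tr=\id+\iota$ or $\iota\rho=\rho$.

\section{The presentations}\label{sec:pres}

\subsection{Generators}

Let $v_1,\dots,v_n$ be the standard basis of $\R^n$ and $X_n=\{\pm v_1,\dots,\pm v_n\}$. We write $\eu(W)$ for the mod $2$ Euler class, or top Stiefel--Whitney class, of a real representation $W$. It is multiplicative, and it vanishes if $W$ has a nonzero fixed vector.

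A \emph{$k$-partition} of $X_n$ is a partition $P$ into parts of size $2^k$ such that, for each part $Z$, the set $-Z$ is a different part. Let $W_P\subseteq\R^n$ be spanned by the differences $v-v'$ of vectors in a common part. Such partitions exist only if $n=m2^k$. In that case $\dim W_P=m(2^k-1)$, and $B_n$ permutes the $k$-partitions transitively. Let $P_m$ be the one whose parts are the consecutive runs of $2^k$ vectors $v_i$ and their negatives. Its stabilizer is $N_m=(\Sigma_{2^k}\times\{\pm1\})\wr\Sigma_m$.

Suppose $k\ge1$. Choose one part from each pair $\pm Z$ in $P$, and let $j$ be the number of vectors $-v_i$ in the chosen parts. The \emph{charge} of $P$ is the sign $(-1)^j$. It does not depend on the choices, since the parts have even size. Elements of $D_n$ preserve the charge and the other elements of $B_n$ reverse it. Thus $N_m\le D_n$, and $D_n/N_m$ is the set of positive $k$-partitions.

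\begin{definition}
For $m\geq1$, let
\[
\gamma_{k,m}=\tr_{N_m}^{B_{m2^k}}\eu(W_{P_m})\quad(k\ge0),\qquad
\gamma^+_{k,m}=\tr_{N_m}^{D_{m2^k}}\eu(W_{P_m})\quad(k\ge1).
\]
Let $\gamma_{k,0}=1_0$, $\gamma^+_{k,0}=1^+$ and $\gamma^-_{k,m}=1^-\odot\gamma^+_{k,m}$. For $n,m\ge0$, let
\[
\delta_n=\eu(\R^n)\in H^n(B_n),\qquad \delta^0_{n:m}=\rho(\delta_n\odot1_m).
\]
\end{definition}

In particular $\gamma_{0,m}=1_m$, $\delta^0_{0:0}=1^++1^-$ and $\tr\gamma^+_{k,m}=\gamma_{k,m}$. A class $\gamma$ whose second index is not an integer is zero. When the component $n$ is understood, we abbreviate $\delta_n$, $\gamma_{k,n/2^k}$ and $\gamma^\pm_{k,n/2^k}$ to $\delta$, $\gamma_k$ and $\gamma^\pm_k$.

\begin{remark}
These are the generators of \cite{G}, where they are defined by cells in quotients of the free locus $Y\subseteq(\R^\infty)^n$ of $B_n$. Indeed, taking first coordinates is an equivariant submersion $p\colon Y\to\R^n$. Hence $\eu(W_{P_m})$ is dual to $p^{-1}(W_{P_m}^\perp)/N_m$, and its transfer is dual to the pushforward of this submanifold to $Y/B_n$ or $Y/D_n$. The submanifold maps generically one-to-one onto the closure of the cell defining $\gamma_{k,m}$ or $\gamma^+_{k,m}$. Likewise $\delta_n$ is dual to $p^{-1}(0)/B_n$. The proofs below do not use this description.
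\end{remark}

\subsection{Relations}

\begin{theorem}[{\cite[Theorem 5.9]{G}}]\label{thm:B}
The Hopf ring $A_B$ is presented by the generators $\gamma_{k,m}$ $(k\ge0,\ m\ge1)$ and $\delta_m$ $(m\ge1)$ and the following relations.
\begin{itemize}
\item[\rm(B1)] Cup products of generators in different components vanish, and $\gamma_{0,m}$ is the cup unit of component $m$.
\item[\rm(B2)] $\Delta\gamma_{k,m}=\sum_{i+j=m}\gamma_{k,i}\otimes\gamma_{k,j}$ and $\Delta\delta_m=\sum_{i+j=m}\delta_i\otimes\delta_j$.
\item[\rm(B3)] $\gamma_{k,a}\odot\gamma_{k,b}=\binom{a+b}{a}\gamma_{k,a+b}$ and $\delta_a\odot\delta_b=\binom{a+b}{a}\delta_{a+b}$.
\end{itemize}
\end{theorem}

In Type $D$, a \emph{monomial} is a cup product of classes $\gamma^\pm_{k,m}$ and $\delta^0_{n:m}$ of one component, and a \emph{Hopf monomial} is a transfer product of monomials. A monomial is \emph{neutral} if it involves only classes $\delta^0$. It is \emph{positive} if its component is positive and it involves some $\gamma^+$ and no $\gamma^-$.

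For each positive monomial $b$, choose a sum $\Delta'b$ of tensor products of Hopf monomials such that, in $A'_D$,
\begin{equation}\label{eq:half}
\Delta b=\Delta'b+(\iota\otimes\iota)\Delta'b .
\end{equation}
For a generator we take $\Delta'\gamma^+_{k,m}=\sum_{i+j=m}\gamma^+_{k,i}\otimes\gamma^+_{k,j}$, in accordance with (D2) below. For $b=\gamma^+_{k,m}\cdot p$, one possible choice is $\Delta'\gamma^+_{k,m}\cdot\Delta p$, by \eqref{eq:iota}. A particular half of $\Delta b$ is selected in \cite{G}; we prove the theorem for every choice.

\begin{theorem}[{\cite[Theorem 5.15]{G}}]\label{thm:D}
The almost-Hopf ring $A'_D$ is presented by the generators $1^-$, $\gamma^+_{k,m}$ $(k,m\ge1)$ and $\delta^0_{n:m}$ $(n\ge2,\ m\ge0)$, together with the units $1^+$ and $\delta^0_{0:m}$, and the following relations.
\begin{itemize}
\item[\rm(D1)] Cup products of generators in different components vanish, $\delta^0_{0:m}$ is the cup unit of component $m$, $\delta^0_{0:0}=1^++1^-$, and $\delta^0_{1:m}=0$. Also $1^-\odot1^-=1^+$, $1^-\cdot1^-=1^-$, $1^+\cdot1^-=0$ and $\Delta1^-=1^+\otimes1^-+1^-\otimes1^+$.
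\item[\rm(D2)] $\Delta\gamma^+_{k,m}=\sum_{i+j=m}(\gamma^+_{k,i}\otimes\gamma^+_{k,j}+\gamma^-_{k,i}\otimes\gamma^-_{k,j})$ and\\ $\Delta\delta^0_{n:m}=\sum_{i=0}^n\sum_{j=0}^m\delta^0_{i:j}\otimes\delta^0_{n-i:m-j}$.
\item[\rm(D3)] $\gamma^+_{k,a}\odot\gamma^+_{k,b}=\binom{a+b}{a}\gamma^+_{k,a+b}$, $\ 1^-\odot\delta^0_{n:m}=\delta^0_{n:m}$, and $u\odot u'=0$ for neutral monomials $u,u'$ of positive component.
\item[\rm(D4)] $\gamma^+_{k,n}\cdot\gamma^-_{h,m}=0$ for $h\ge2$.
\item[\rm(D5)] $\gamma^+_{1,m}\cdot\gamma^-_{1,m}=(\gamma^+_{1,m-1})^2\odot\delta^0_{2:0}$ for $m\geq1$.
\item[\rm(D6)] $\delta^0_{n:m}\cdot\gamma^+_{k,(n+m)/2^k}=(\delta^0_{n:0}\cdot\gamma^+_{k,n/2^k})\odot\gamma^+_{k,m/2^k}$.
\item[\rm(D7)] $\Delta(b\odot x)=\Delta'b\odot\Delta x$ for every positive monomial $b$ and every $x$, where tensors are multiplied factor by factor.
\end{itemize}
\end{theorem}

The binomial relations in (B3) and (D3) follow at once from the definitions. The subgroup $N_a\times N_b$ has index $\binom{a+b}{a}$ in $N_{a+b}$, and $\eu(W_{P_a})\otimes\eu(W_{P_b})$ is the restriction of $\eu(W_{P_{a+b}})$. So its transfer to $N_{a+b}$ is $\binom{a+b}{a}\eu(W_{P_{a+b}})$, and a further transfer gives the relations for $\gamma$ and $\gamma^+$. For $\delta$, argue in the same way with $B_a\times B_b\le B_{a+b}$.

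\section{Restriction to elementary abelian subgroups}\label{sec:res}

\subsection{Test subgroups}

The two classical theorems we use are the following.

\begin{theorem}[Quillen {\cite[\S3]{Q}}]\label{thm:Q}
Let $G$ be a finite direct product of iterated wreath products $C_2\wr\dots\wr C_2$. A class in $H^*(G)$ that vanishes on all elementary abelian subgroups is zero.
\end{theorem}

\begin{theorem}[Dickson \cite{Di}]\label{thm:Di}
Let $V=\F^l$. The $GL(V)$-invariants of $H^*(V)$ form a polynomial ring on classes $d_1,\dots,d_l$, where $\deg d_k=2^l-2^{l-k}$ and $d_l$ is the product of the nonzero linear forms.
\end{theorem}

Index the basis of $\R^{2^l}$ by $V=\F^l$, and let $E_l=V\times\{\pm1\}\le B_{2^l}$, with $V$ acting by translations. The action of $E_l$ on $X_{2^l}$ is regular, and we identify $X_{2^l}$ with $E_l$ so that the basis corresponds to $V$. We have $E_0=B_1$, $E_1=D_2$, and $E_l\le D_{2^l}$ for all $l\ge1$. Let $T_a=E_0^a$ be the diagonal subgroup of $B_a$, and $\hT_a=T_a\cap D_a$.

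\begin{definition}
A \emph{$B$-test subgroup} is a block product $K=K_1\times\dots\times K_r$ of groups $E_l$ with $l\ge0$. A \emph{$D$-test subgroup} is a block product of groups $E_l$ with $l\ge1$ and $\hT_a$ with $a\ge1$, $a\ne2$. The decomposition is part of the data, and $K_I=\prod_{i\in I}K_i$.
\end{definition}

We set $x|_K=0$ if the component of $x$ is not the number of coordinates of $K$. We allow $r=0$, and then $x|_K$ is the coefficient of the $\odot$-unit in $x$. With these conventions, $(\Delta x)|_{K\times K'}=x|_{K\times K'}$ in both types.

\begin{proposition}\label{prop:detB}
A class in $A_B$ that vanishes on all $B$-test subgroups is zero.
\end{proposition}

\begin{proof}
A Sylow $2$-subgroup of $B_n=C_2\wr\Sigma_n$ has the form required in Theorem \ref{thm:Q}. So it suffices to conjugate each elementary abelian $2$-subgroup $E\le B_n$ into a $B$-test subgroup. Consider one orbit of $E$ on the coordinate axes, of size $a$. The image of $E$ in $B_a$, enlarged by $-1$, is elementary abelian and transitive on $X_a$, hence regular. An orbit of a complement to $\{\pm1\}$ is a basis of $\R^a$, in which this group becomes $E_l$. Finally, $E$ lies in the product of these groups over all orbits.
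\end{proof}

\subsection{Restriction of transfers and generators}

Let $K$ be an elementary abelian $2$-group. The transfer to $K$ from a proper subgroup is zero, because restriction to that subgroup is onto and its index is even. Therefore, for $H,K\le G$, the double coset formula reads
\begin{equation}\label{eq:fix}
(\tr_H^Gx)|_K=\sum_{gH\in(G/H)^K}({}^gx)|_K .
\end{equation}

\begin{proposition}\label{prop:odot}
Let $K=K_1\times\dots\times K_r$. In the following sums $\{1,\dots,r\}=I\sqcup J$, and tensor factors are put back in their original order.
\begin{enumerate}
\item If $K$ is a $B$-test subgroup and $x,y\in A_B$, then $(x\odot y)|_K=\sum x|_{K_I}\otimes y|_{K_J}$.
\item If $K$ is a $D$-test subgroup and $x,y\in A'_D$, then
\[
(x\odot y)|_K=\sum\big(x|_{K_I}\otimes y|_{K_J}+\bar x|_{K_I}\otimes\bar y|_{K_J}\big).
\]
\item If $K$ is a $B$-test subgroup and $x\in A'_D$, then $(\tr x)|_K$ is zero if $K$ has a factor $E_0$, and is $(x+\bar x)|_K$ otherwise.
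\end{enumerate}
\end{proposition}

\begin{proof}
For classes of component $0$ this follows from our conventions. Otherwise we apply \eqref{eq:fix}. The cosets of $B_a\times B_b$ correspond to sets $Y$ of $a$ axes. A $B$-test subgroup fixes $Y$ exactly when $Y$ is the set of axes of some $K_I$, which gives 1.

Over each $Y$ lie two cosets of $D_a\times D_b$ in $D_{a+b}$, differing by a sign change in each block. They are fixed exactly when $K$ preserves $Y$ and each element of $K$ has an even number of entries $-1$ on $Y$. For a $D$-test subgroup this again means that $Y$ belongs to some $K_I$: if $Y$ contained one axis of a factor $\hT_c$ and missed another, negating both would violate the condition. This gives 2. For 3, note that $K$ fixes both points of $B_n/D_n$ if $K\le D_n$, and neither otherwise.
\end{proof}

By \eqref{eq:fix}, the restriction of $\gamma_k$ to an elementary abelian subgroup $K$ is the sum of $\eu(W_P)$ over the $K$-invariant $k$-partitions $P$. For $\gamma^\pm_k$ one keeps the partitions of charge $\pm$. When $K=E_l$, the invariant $k$-partitions are the partitions of $E_l$ into cosets of a subgroup $U$ of order $2^k$ with $-1\notin U$.

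\begin{proposition}\label{prop:gen}
\begin{enumerate}
\item For $B$-test subgroups $K,K'$, we have $\delta|_{K\times K'}=\delta|_K\otimes\delta|_{K'}$ and $\gamma_k|_{K\times K'}=\gamma_k|_K\otimes\gamma_k|_{K'}$.
\item For $D$-test subgroups, $\gamma^\pm_k|_{K\times K'}=\gamma^+_k|_K\otimes\gamma^\pm_k|_{K'}+\gamma^-_k|_K\otimes\gamma^\mp_k|_{K'}$.
\item We have $\gamma^\pm_k|_{\hT_a}=0$ for $a\geq1$, $a\ne2$, and $\gamma^-_k|_{E_l}=0$ for $l\ge2$. On $E_1=D_2$ we have $\gamma^+_{1,1}\gamma^-_{1,1}=\delta^0_{2:0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The claim for $\delta$ is the multiplicativity of $\eu$. Suppose that $v,v'$ lie in the same part $Z$ of an invariant partition $P$. Then no group element can fix $v'$ and negate $v$, since it would preserve $Z$ and force $-v\in Z$.

Every nontrivial factor of a test subgroup contains an element negating any given one of its basis vectors. So if $v$ and $v'$ belong to different factors, both factors are trivial. In that case $v-v'\in W_P$ is fixed and $\eu(W_P)=0$. Thus the only partitions that contribute on $K\times K'$ are unions of an invariant partition for $K$ and one for $K'$. Euler classes and charges both multiply, which proves 1 and 2.

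For $k\geq1$, the first paragraph also shows that $\hT_a$ has no invariant $k$-partition if $a\ge3$, and for $a=1$ there is no $k$-partition at all. For $E_l$, enlarge $U$ to a subgroup $U'$ of index $2$ with $-1\notin U'$. Then $U'$ is a union of parts, one from each opposite pair. It has $0$ or $2^{l-1}$ elements outside $V$, so the charge is positive when $l\ge2$. Finally, $X_2$ has one $1$-partition of each charge, and $\R^2$ is the direct sum of the corresponding lines $W_P$.
\end{proof}

Part 1 and Proposition \ref{prop:detB} prove (B2). Hence all the relations of Theorem \ref{thm:B} hold in $A_B$.

Let $\lambda\in H^1(E_l)$ be the linear form with kernel $V$, and identify $V^*$ with the forms vanishing on $-1$. The representation $\R^{2^l}$ is the sum of the characters $\lambda+\mu$ with $\mu\in V^*$. Therefore $\delta$ restricts to $f=\prod_{\mu\in V^*}(\lambda+\mu)$.

\begin{proposition}\label{prop:inv}
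The classes in $H^*(E_l)$ invariant under the automorphisms of $E_l$ that fix $-1$ form the polynomial ring $\F[f,d_1,\dots,d_l]$. This ring contains all restrictions from $B_{2^l}$, and $\gamma_k|_{E_l}=d_k$ for $1\le k\le l$.
\end{proposition}

\begin{proof}
The automorphism group in question is generated by $GL(V)$ and the substitutions $\lambda\mapsto\lambda+\mu$, and it fixes $f$. Take a polynomial in $H^*(V)[\lambda]$ invariant under these substitutions and divide it by the monic polynomial $f$. The quotient and remainder are invariant. The remainder has degree less than $2^l$ in $\lambda$ and takes one value at the $2^l$ points $\lambda=\mu$, so it is independent of $\lambda$. By induction the polynomial lies in $H^*(V)[f]$. Theorem \ref{thm:Di} now gives the first claim.

Each of these automorphisms, seen as a permutation of $X_{2^l}=E_l$, commutes with $-1$. It is thus an element of $B_{2^l}$, and conjugation by it induces the given automorphism. This proves the second claim.

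Since $f$ and all products $d_id_j$ have degree at least $2^l$, the only nonzero invariant in the degree of $\gamma_k$ is $d_k$. It remains to see that $\gamma_k|_{E_l}\ne0$. If $P$ is the partition into cosets of $U$, then $W_P$ is the orthogonal complement of the $U$-fixed vectors. Hence
\[
\gamma_k|_{E_l}=\sum_{U}\ \prod_{\mu\,:\,(\lambda+\mu)|_U\ne0}(\lambda+\mu).
\]
Restrict further to one of these subgroups, $U_0$. The term of $U_0$ stays nonzero. If $U\ne U_0$, pick $u\in U\setminus U_0$. Both $u$ and $-1$ are nontrivial in $E_l/U_0$, so some linear form vanishes on $U_0$ and equals $1$ on both. This form is a factor of the term of $U$, which therefore restricts to zero.
\end{proof}

\section{Additive bases}\label{sec:bases}

\subsection{The basis of $A_B$}

Let $g_0$ be the operator on $A_B$ that multiplies each component by $\delta$. For $k\ge1$, let $g_k$ multiply each component by $\gamma_k$. By (B2) and distributivity, the $g_k$ are commuting endomorphisms of the Hopf algebra $(A_B,\odot,\Delta)$.

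A \emph{profile} of \emph{level} $k\ge0$ is a tuple $t=(t_0,\dots,t_k)$ of nonnegative integers. Put $g^t=g_0^{t_0}\cdots g_k^{t_k}$ and $b_{t,m}=g^t\gamma_{k,m}$. Up to indexing, these are the gathered blocks of \cite{GiSS,G}. Applying $g^t$ to (B2) and (B3) gives
\begin{equation}\label{eq:b}
\Delta b_{t,m}=\sum_{i+j=m}b_{t,i}\otimes b_{t,j},\qquad
b_{t,i}\odot b_{t,j}=\binom{i+j}{i}b_{t,i+j}.
\end{equation}

\begin{lemma}\label{lem:prim}
The classes $b_{t,1}$ form a basis of the primitives of $A_B$.
\end{lemma}

\begin{proof}
A primitive $x\in H^*(B_n)$ vanishes on all test subgroups with two or more factors. By Proposition \ref{prop:detB}, it is zero unless $n=2^l$, and then it is determined by $x|_{E_l}$. The case $l=0$ is clear, because $H^*(B_1)=\F[\delta_1]$.

Let $l\ge1$. The kernel of a nonzero $\mu\in V^*$ has two orbits on the axes, so it is conjugate into $B_{n/2}\times B_{n/2}$ and $x$ vanishes on it. Thus every such $\mu$ divides $x|_{E_l}$, and so does their product $d_l$. The quotient is invariant, so $x|_{E_l}\in d_l\,\F[f,d_1,\dots,d_l]$ by Proposition \ref{prop:inv}. The primitives $b_{t,1}$ of level $l$ restrict to the monomials $f^{t_0}d_1^{t_1}\cdots d_l^{t_l}\cdot d_l$, which are a basis of this ideal.
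\end{proof}

\begin{proposition}\label{prop:basisB}
The products $b_\m=\bigodot_tb_{t,m_t}$, where $\m=(m_t)$ ranges over the finitely supported families of nonnegative integers, form a basis $\mathcal M_B$ of $A_B$.
\end{proposition}

\begin{proof}
Let $Q=\F[\xi_t]$ be the polynomial ring on variables with the same components and degrees as the $b_{t,1}$. Both $Q$ and $A_B$ are finite-dimensional in each bidegree, and we take bigraded duals. By \eqref{eq:b}, sending the dual of the monomial $\xi^\m$ to $b_\m$ defines a coalgebra map $Q^\vee\to A_B$. By Lemma \ref{lem:prim} it is bijective on primitives.

Its dual $A_B^\vee\to Q$ is therefore a map of connected commutative algebras that is bijective on indecomposables. In particular it is onto, and any preimages of the $\xi_t$ generate $A_B^\vee$. These preimages are algebraically independent because the $\xi_t$ are. So the map is an isomorphism.
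\end{proof}

\subsection{The basis of $A'_D$ and detection}

On component $n$ of $A'_D$, let $g_0$ be multiplication by $\delta^0_{n:0}=\rho\delta_n$. For $k\geq1$, let $g_k$ be multiplication by $\gamma^+_k+\gamma^-_k=\rho\gamma_k$. For $t$ of level $k\ge1$, and for $\m$ supported on profiles of positive level, put
\[
c_{t,m}=g^t\gamma^+_{k,m},\qquad c_\m=\bigodot_tc_{t,m_t}.
\]
By \eqref{eq:tr}, $\tr c_\m=b_\m$.

Let $C\subseteq A_B$ be the span of these $b_\m$, and let $\Lambda$ be the span of the $b_\m$ with $\m$ supported in level $0$. By Proposition \ref{prop:basisB}, the transfer product is an isomorphism $\Lambda\otimes C\to A_B$.

By Proposition \ref{prop:odot}(1), restriction to $T_a$ maps the basis of the component $\Lambda_a$ bijectively to the monomial symmetric polynomials in $a$ variables. It takes $\sigma_i=\delta_i\odot1_{a-i}$ to the $i$th elementary symmetric polynomial. Since $\Lambda$ is closed under $\odot$, $\Delta$ and $g_0$, distributivity gives $\sigma_i\cdot\Lambda_a\subseteq\Lambda_a$. It follows that $\Lambda_a=\F[\sigma_1,\dots,\sigma_a]$. Also $\sigma_1=\chi$, since on a $B$-test subgroup both classes are the sum of the degree one generators of the factors $E_0$. In particular $\delta^0_{1:m}=0$.

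\begin{proposition}\label{prop:basisD}
The classes $c_\m$ and $u\odot c_\m$ form a basis $\mathcal M_D$ of $A'_D$. Here $u$ ranges, for all $a\ge0$, over the monomials in $\delta^0_{2:a-2},\dots,\delta^0_{a:0}$, including the empty monomial $\delta^0_{0:a}$.
\end{proposition}

\begin{proof}
The Gysin sequence of the double covers is
\[
0\longrightarrow A_B/\chi A_B\xrightarrow{\ \rho\ }A'_D\xrightarrow{\ \tr\ }\{y\in A_B:\chi y=0\}\longrightarrow0 .
\]
Elements of $C$ are transfers, so $\chi C=0$. As $\chi$ restricts to $\chi\otimes1+1\otimes\chi$ on $B_a\times B_b$, distributivity gives $\chi\cdot(y\odot z)=\chi y\odot z$ for $y\in\Lambda$ and $z\in C$. Multiplication by $\chi$ is zero on $\Lambda_0$ and injective on $\Lambda_a$ for $a\ge1$. So the right-hand term is $C$, with basis $\tr c_\m$. The left-hand term has basis $y\odot b_\m$, where $b_\m\in C$ and $y\in\Lambda_a$ is a monomial in $\sigma_2,\dots,\sigma_a$. By \eqref{eq:tr}, $\rho(y\odot b_\m)=\rho y\odot c_\m$.
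\end{proof}

\begin{proposition}\label{prop:detD}
If $x\in A'_D$ and $x|_K=\bar x|_K=0$ for all $D$-test subgroups $K$, then $x=0$.
\end{proposition}

\begin{proof}
We may assume that $x$ lies in one component. By Propositions \ref{prop:odot}(3) and \ref{prop:detB}, $\tr x=0$. By the previous proof, $x=\rho y$ with $y=\sum_jy_j\odot z_j$, where the $y_j\in\Lambda_{a_j}$ are distinct monomials in $\sigma_2,\dots,\sigma_{a_j}$ and $0\ne z_j\in C$. Suppose that the sum is not empty, and let $a=\max a_j$.

Each $z_j$ is a transfer, so it vanishes on the $B$-test subgroups with a factor $E_0$. If $L$ is a $B$-test subgroup with no such factor, Proposition \ref{prop:odot}(1) therefore gives
\[
y|_{T_a\times L}=\sum_{j\,:\,a_j=a}y_j|_{T_a}\otimes z_j|_L .
\]
This class vanishes on $\hT_a\times L$, which lies in a $D$-test subgroup (note that $\hT_2\le E_1$). The $y_j$ in the sum remain linearly independent in $H^*(\hT_a)=H^*(T_a)/(\sigma_1)$, because a symmetric polynomial divisible by $\sigma_1$ has a symmetric quotient. So the corresponding $z_j$ vanish on every $L$ as well. This contradicts Proposition \ref{prop:detB}.
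\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The relations hold in $A'_D$}

We have already seen (D1) and the binomial relation in (D3). The rest of (D3) follows from $\iota\rho=\rho$ and $\rho y\odot\rho y'=\rho(y\odot\tr\rho y')=0$. The formula for $\Delta\delta^0_{n:m}$ is the image under $\rho\otimes\rho$ of $\Delta(\delta_n\odot1_m)=\Delta\delta_n\odot\Delta1_m$.

By Proposition \ref{prop:detD}, it suffices to check each remaining relation and its conjugate on $D$-test subgroups. For relations between tensors, we conjugate and restrict each factor. The formula for $\Delta\gamma^+_{k,m}$ then becomes Proposition \ref{prop:gen}(2). In the other four cases we use Propositions \ref{prop:odot} and \ref{prop:gen} on a $D$-test subgroup $K$.

\medskip\noindent\emph{Relation} (D4). If $K$ has a factor $\hT_a$ or $E_1$, then both classes $\gamma^\pm_h$ vanish on $K$. Otherwise all the classes $\gamma^-_j$ vanish on $K$. In either case $\gamma^+_k\gamma^-_h$ and its conjugate restrict to zero.

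\medskip\noindent\emph{Relation} (D5). Both sides are fixed by $\iota$. Let $p_i$ and $q_i$ be the restrictions of $\gamma^+_1$ and $\gamma^-_1$ to $K_i$. The pair $P=pp'+qq'$, $Q=pq'+qp'$ satisfies
\[
P+Q=(p+q)(p'+q'),\qquad PQ=pq\,(p'+q')^2+(p+q)^2\,p'q'.
\]
By induction on the number of factors,
\[
(\gamma^+_1+\gamma^-_1)|_K=\prod_i(p_i+q_i),\qquad
(\gamma^+_1\gamma^-_1)|_K=\sum_ip_iq_i\prod_{j\ne i}(p_j+q_j)^2 .
\]
Now $p_iq_i$ equals $\delta^0_{2:0}$ if $K_i=E_1$ and is zero otherwise. The only other $D$-test subgroup on two coordinates is the trivial group $\hT_1\times\hT_1$, where $\delta^0_{2:0}$ vanishes. So the last sum is the restriction of $(\gamma^+_1)^2\odot\delta^0_{2:0}$.

\medskip\noindent\emph{Relation} (D6). The right-hand side and its conjugate are the classes $(\delta^0_{n:0}\gamma^+_k)\odot\gamma^\pm_k$. They restrict to
\[
\Big(\sum_I\delta^0_{n:0}|_{K_I}\otimes1\Big)\cdot\gamma^\pm_k|_K .
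\]
If $K$ has a factor $\hT_a$, then $\gamma^\pm_k|_K=0$ and both sides vanish. Otherwise $K$ is also a $B$-test subgroup, and the sum in parentheses is $(\delta_n\odot1_m)|_K=\delta^0_{n:m}|_K$.

\medskip\noindent\emph{Relation} (D7). By \eqref{eq:iota}, conjugating either tensor factor of the relation amounts to replacing $x$ by $\bar x$. So it suffices to restrict to $K\times K'$. The right-hand side gives
\[
\sum_{I\sqcup J,\ I'\sqcup J'}\ \sum_\theta(\theta\Delta'b)|_{K_I\times K'_{I'}}\otimes(\theta\Delta x)|_{K_J\times K'_{J'}},
\]
where $\theta$ runs over $\id\otimes\id$, $\iota\otimes\iota$, $\iota\otimes\id$ and $\id\otimes\iota$. By \eqref{eq:iota} and \eqref{eq:half}, the first two operators together contribute $\Delta b\otimes\Delta x$, and the last two contribute $\Delta\bar b\otimes\Delta\bar x$. The total is the expression for $(b\odot x)|_{K\times K'}$ in Proposition \ref{prop:odot}(2).

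\subsection{The relations suffice}

Let $R$ be any Hopf ring, or almost-Hopf ring, with elements satisfying the relations of Theorem \ref{thm:B}, or of Theorem \ref{thm:D}. Cup products between different components of $R$ vanish, because those of the units do. Define the operators $g_k$ and the elements of $\mathcal M_B$, or $\mathcal M_D$, in $R$ by the formulas of Section \ref{sec:bases}, and let $S\subseteq R$ be the span of these elements.

We show that $S$ contains the generators and is closed under $\odot$, $\Delta$ and $\cdot$, using rewriting rules that do not depend on $R$. The same rules hold in cohomology, where our elements form a basis. The linear map from cohomology to $R$ that matches these elements is then a morphism, and it is the only one that matches the generators. This is the universal property asserted by the theorems.

We use one consequence of distributivity repeatedly. Suppose that $S$ is closed under $\odot$. Then
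\begin{equation}\label{eq:star}
\text{if }\Delta F\subseteq F\otimes F,\text{ the subspace }\{y:F\cdot y\subseteq S\}\text{ is closed under }\odot .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Formulas \eqref{eq:b} were deduced from the relations, so $S$ is closed under $\odot$ and $\Delta$. Every cup product of generators of one component is some $b_{t,m}$: its level is the largest $k$ for which $\gamma_k$ occurs, or $0$ if none does. Hence $S$ contains the generators and is stable under the $\odot$-endomorphisms $g_k$. This gives $S\cdot b_{t,m}\subseteq S$, and \eqref{eq:star} with $F=S$ gives $S\cdot S\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Write $\bar y=1^-\odot y$ in $R$. Relation (D7) with $x=1^-$ gives
\begin{equation}\label{eq:minus}
\Delta\gamma^-_{k,m}=\sum_{i+j=m}(\gamma^+_{k,i}\otimes\gamma^-_{k,j}+\gamma^-_{k,i}\otimes\gamma^+_{k,j}).
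\end{equation}
For $z=\gamma^\pm_{k,m}$ or $z=\delta^0_{n:m}$, distributivity now gives $\bar z\cdot(1^-\odot y)=1^-\odot(z\cdot y)$. Thus conjugation reverses every charge in a monomial and fixes neutral monomials. Two consequences follow. First, $u\odot u'=0$ for all neutral monomials, including $\delta^0_{0:0}=1^++1^-$. Second, by (D4),
\begin{equation}\label{eq:mixed}
\gamma^-_j\gamma^+_k=0\quad\text{unless }j=k=1 .
\end{equation}

By (D2), \eqref{eq:minus} and distributivity, each $g_k$ is an endomorphism of $(R,\odot)$. Applying $g^t$ to (D3) gives
\[
c_{t,i}\odot c_{t,j}=\binom{i+j}{i}c_{t,i+j}.
\]
Therefore $S$ is the $\odot$-subalgebra generated by the $c_{t,m}$ and the neutral monomials. It contains $1^-=1^++\delta^0_{0:0}$, and hence all the classes $\gamma^\pm_{k,m}$ and $\delta^0_{n:m}$. Below, $t$ is a profile of level $k\geq1$ and $u$ is a neutral monomial.

\medskip\noindent\emph{Step 1: $\delta^0_{n:m}\cdot S\subseteq S$.} By \eqref{eq:star}, applied to the span of the classes $\delta^0$, it suffices to multiply $u$ and $c_{t,r}$. The first product is zero or a neutral monomial. By (D6), the second is zero or $g^tg_0\gamma^+_{k,n/2^k}\odot g^t\gamma^+_{k,m/2^k}\in S$. In particular $u\cdot\gamma^\pm_j\in S$.

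\medskip\noindent\emph{Step 2: $g_jS\subseteq S$.} By Step 1, $g_ju\in S$. If $j\le k$, then $g_jc_{t,m}$ is another class $c$ of level $k$. If $j>k$, then \eqref{eq:mixed} gives $g_j\gamma^+_k=\gamma^+_j\gamma^+_k=g_k\gamma^+_j$. So $g_jc_{t,m}=g^tg_k\gamma^+_j$ is zero or a class $c$ of level $j$.

\medskip\noindent\emph{Step 3: $\gamma^\pm_j\cdot S\subseteq S$.} Apply \eqref{eq:star} to the span of the $\gamma^\pm_{j,m}$. We know that $\gamma^\pm_ju\in S$, and $\gamma^\pm_jc_{t,m}=g^t(\gamma^\pm_j\gamma^+_k)$. By Step 2 it suffices to show that $\gamma^+_j\gamma^+_k$ and $\gamma^-_j\gamma^+_k$ lie in $S$. Their sum is $g_j\gamma^+_k\in S$, so \eqref{eq:mixed} leaves only the case $j=k=1$. There we use induction on $m$, starting from $(\gamma^+_{1,0})^2=1^+$. If $(\gamma^+_{1,m-1})^2\in S$, then $\gamma^-_{1,m}\gamma^+_{1,m}\in S$ by (D5), and hence $(\gamma^+_{1,m})^2\in S$.

By Steps 1 and 3, $S$ is the span of all Hopf monomials, and it is stable under cup product with monomials.

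\medskip\noindent\emph{Step 4: $\Delta S\subseteq S\otimes S$.} Let $S'\subseteq S$ be the $\odot$-subalgebra generated by the positive and the neutral monomials. We claim that $S'$ contains every monomial $y$, so that $S'=S$. We use induction on the component, and then on the number of factors $\gamma^\pm$.

If $y$ does not involve both charges, the claim holds because $1^-\in S'$. Otherwise, by \eqref{eq:mixed} and (D5), $y$ is zero or equals $p\cdot\big((\gamma^+_{1,m-1})^2\odot\delta^0_{2:0}\big)$ for a monomial $p$. For $m=1$ this is the monomial $p\,\delta^0_{2:0}$, which has fewer charged factors. For $m\ge2$, distributivity writes it as a sum of transfer products of monomials of the smaller components $2m-2$ and $2$. The claim follows.

So $S$ is spanned by products $y_1\odot\dots\odot y_r\odot w$, where the $y_i$ are positive monomials and $w$ is $1^+$ or a neutral monomial. By (D7), the coproduct of such an element is $\Delta'y_1\odot\dots\odot\Delta'y_r\odot\Delta w$, which lies in $S\otimes S$.

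\medskip
Finally, \eqref{eq:star} with $F=S$ gives $S\cdot S\subseteq S$.
\end{proof}

\end{document}
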